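\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\title{Counting the indecomposable modules over a representation-finite algebra in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\rad}{\mathop{\rm rad}\nolimits}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\maketitle

\begin{abstract}
A representation-finite algebra $A$ may have exponentially many indecomposable modules, and so its Auslander--Reiten quiver cannot be constructed in time polynomial in $\dim A$.

We prove that the indecomposable $A$-modules can nevertheless be counted in polynomial time, in total and in each dimension. Moreover, the generating polynomial of their dimension vectors has a subtraction-free arithmetic circuit that can be constructed in polynomial time. In contrast, counting the indecomposable modules with a given dimension vector is \#P-hard, already for representation-finite string algebras.

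{\it AMS classification:} 16G60; 16G20; 68Q25.

{\it Keywords:} Representation-finite algebras; Coverings; Enumeration.
\end{abstract}

\section{Introduction} \label{s1}

All algebras are basic and finite dimensional over an algebraically closed field $k$, and modules are counted up to isomorphism.

Bongartz and Gabriel \cite{bg,gab} developed covering theory for re\-pre\-sen\-ta\-tion-finite algebras. Bautista, Gabriel, Roiter, and Salmer\'on \cite{bgrs} showed that the Auslander--Reiten quiver of such an algebra $A$ is determined by a finite combinatorial object, its ray category. The indecomposable modules can therefore be found one after another, by knitting in the universal cover.

Bongartz gave an algorithm that decides, in time polynomial in $d=\dim A$, whether $A$ is representation-finite \cite[Sect.~7.2]{surv}. He also proved that the indecomposable modules then have dimension at most $2d+1000$. Their number, however, may be exponentially large, and he pointed out that for this reason the Auslander--Reiten quiver cannot be calculated in polynomial time \cite[Sect.~8]{min}. This leaves the question whether the indecomposable modules can be counted in polynomial time, without being listed. We know of no earlier answer to it.

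Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents of a representation-finite algebra $A$. Put
\begin{equation}\label{Z}
Z_A(t_1,\dots,t_n)=\sum_X t_1^{\dim e_1X}\cdots t_n^{\dim e_nX},
\end{equation}
where $X$ runs over the indecomposable $A$-modules. We prove two results:
\begin{itemize}
\item[(i)] An arithmetic circuit without subtractions that computes $Z_A$ can be constructed in time polynomial in $d$. In particular, the number of indecomposable modules of each dimension can be found in polynomial time.

\item[(ii)] It is NP-hard to decide whether $t_1\cdots t_n$ occurs in $Z_A$, and it is \#P-hard to find its coefficient.
\end{itemize}
Thus ``dimension'' cannot be replaced with ``dimension vector'' in (i), unless $\rm P=NP$. Both results hold in every characteristic. The degree of the polynomial in (i) is an absolute constant; it is large, and we do not optimize it.

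In Section \ref{s2}, we describe the convex parts of the universal cover by conditions that can be checked in the ray category itself. In Section \ref{s3}, we combine this description with Bongartz's classification of sincere simply connected algebras and the transfer-matrix method \cite[Sect.~4.7]{sta} to prove (i). Section \ref{s4} contains the proof of (ii).

\section{Convex subquivers of the universal cover} \label{s2}

In Sections \ref{s2} and \ref{s3}, $A$ is a representation-finite algebra of dimension $d$. Since \eqref{Z} is additive over blocks, we suppose that $A$ is connected.

We recall the {\it ray category} $P$ of $A$; see \cite{bgrs} or \cite[Sect.~2.3]{surv}. Its objects are $1,\dots,n$. Each $e_bAe_a$ is a uniserial bimodule over $e_bAe_b$ and $e_aAe_a$. The morphisms $a\to b$ of $P$ are the {\it rays} $\vec\mu$, that is, the orbits of the elements $\mu\in e_bAe_a$ under the unit groups of these two rings. They correspond bijectively to the subbimodules. For $\mu\in e_bAe_a$ and $\nu\in e_cAe_b$,
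\begin{equation}\label{comp}
\vec\nu\,\vec\mu=
\begin{cases}
0&\text{if }\nu\mu\in\nu\,\rad(e_bAe_b)\,\mu,\\
\overrightarrow{\nu\mu}&\text{otherwise.}
\end{cases}
\end{equation}
So $P$ has exactly $d$ nonzero morphisms. They form a basis of an algebra $kP$.

The algebras $A$ and $kP$ have the same quiver $Q$. Every path $u$ in $Q$ has a {\it value} $[u]$ in $P$, the product of its arrows. A path with nonzero value has length less than $d$. Paths are always oriented; a walk may also traverse arrows backwards.

Let $G$ be the fundamental group of the graph $Q$ modulo the normal subgroup generated by the closed walks $v^{-1}u$ with $[u]=[v]\ne0$. Let $\pi\colon\tilde Q\to Q$ be the corresponding covering, with group $G$. The {\it universal cover} $\tilde P$ of $P$ has the quiver $\tilde Q$. A path $u$ is zero in $\tilde P$ if $[\pi u]=0$, and parallel paths $u,v$ are equal in $\tilde P$ if $[\pi u]=[\pi v]$. A subquiver of $\tilde Q$ is {\it convex} if it contains every path between two of its vertices.

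We use the following known results.
\begin{itemize}
\item[(A)] The algebra $kP$ is representation-finite, and its Auslander--Reiten quiver is isomorphic to that of $A$. If $A$ has a faithful indecomposable module, then $A\simeq kP$. The ideals $I$ of $A$ correspond bijectively to the ideals $\vec I$ of $P$, and $A/I$ has the ray category $P/\vec I$. See \cite{bgrs} and \cite[Sects.~2.3, 3.1]{surv}.

\item[(B)] The group $G$ is free. The quiver $\tilde Q$ has no oriented cycles and has finitely many paths between any two vertices. The push-down functor gives a bijection from the $G$-orbits of finite dimensional indecomposable $k\tilde P$-modules to the indecomposable $kP$-modules. See \cite{bgrs,gab} and \cite[Chaps.~13, 14]{gr}.

\item[(C)] Let $C\subset\tilde Q$ be finite, connected, and convex. The full subcategory of $k\tilde P$ on $C$ is a simply connected representation-finite algebra. It is therefore representation-directed and satisfies the separation condition. In particular, if $c$ is a source of $C$, then distinct indecomposable summands of the radical of the projective module at $c$ are supported on distinct connected components of $C\setminus c$. The dual statement holds for sinks. See \cite{bls,brg}.

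\item[(D)] The indecomposable modules over a representation-directed algebra have convex supports. Taking dimension vectors gives a bijection between these modules and the positive roots of the Tits form \cite{quad}. By Ovsienko's theorem, all coordinates of these roots are at most $6$ \cite[Sect.~1.0]{rin}.
\end{itemize}

\begin{lemma}\label{l1}
$Z_A=Z_{kP}$.
\end{lemma}

\begin{proof}
Let $I$ be the annihilator of an indecomposable $A$-module. By (A), there is an isomorphism $A/I\to k(P/\vec I)$. After an inner automorphism, it permutes the idempotents, and so it induces an automorphism of $P/\vec I$. Composing with the linearization of the inverse automorphism, we obtain an isomorphism that fixes each idempotent.

Hence the indecomposable $A$-modules with annihilator $I$ correspond to the indecomposable $kP$-modules with annihilator $k\vec I$, with the same dimension vectors. This gives an injection from the indecomposable $A$-modules to the indecomposable $kP$-modules. By (A), both sets have the same finite size.
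\end{proof}

Let $C$ and $c$ be as in (C). Two arrows starting at $c$ are {\it linked in $C$} if they are the first arrows of parallel paths $u,v$ in $C$ with $[\pi u]=[\pi v]\ne0$. Consider the equivalence relation generated by linking. The radical of the projective module at $c$ is the direct sum of the submodules generated by the equivalence classes. So (C) implies:
\begin{equation}\label{sep}
\parbox{26em}{If two arrows starting at a source $c$ of $C$ end in the same component of $C\setminus c$, then they are joined by a sequence of arrows in which any two consecutive ones are linked in $C$.}
\end{equation}

A {\it chart} is a finite connected quiver $S$ together with a morphism of quivers $F\colon S\to Q$ that satisfies the following conditions.
\begin{itemize}
\item[(C1)] Distinct arrows with a common start, or with a common end, have distinct images.
\item[(C2)] If $v$ is a path in $S$ and $u$ is a path in $Q$ with $[u]=[Fv]\ne0$, then $u=Fw$ for a path $w$ parallel to $v$. We call such a pair $(v,w)$ a {\it contour} of $S$.
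\item[(C3)] The cycles $v-w$ given by the contours span the homology group $H_1(S,\mathbb Q)$ of the graph $S$.
\end{itemize}
Isomorphisms of charts are isomorphisms of quivers that commute with $F$.

\begin{lemma}\label{l2}
The assignment $C\mapsto(C,\pi|_C)$ gives a bijection from the $G$-orbits of finite connected convex subquivers of $\tilde Q$ to the isomorphism classes of charts. A chart has no nontrivial automorphisms.
\end{lemma}

\begin{proof}
{\it Step 1: convex subquivers are charts.} Condition (C1) holds since $\pi$ is a covering. In (C2), the lift of $u$ that starts at the start of $v$ is parallel to $v$ by the definition of $G$. It lies in $C$ by convexity.

We prove (C3) by induction on the number of vertices. Let $c$ be a source of $C$ and let $z$ be a cycle. For each component of $C\setminus c$, the coefficients in $z$ of the arrows from $c$ to this component sum to zero. By \eqref{sep}, we can make all these coefficients zero by subtracting a linear combination of contours. The result is a cycle in $C\setminus c$, whose components are convex.
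\medskip

\noindent{\it Step 2: every chart lifts to $\tilde Q$.} Let $(S,F)$ be a chart and let $H$ be the image of $\pi_1(S)\to G$. By (B), $H$ is free. The surjection $H_1(S,\mathbb Q)\to H^{\rm ab}\otimes\mathbb Q$ vanishes on contours, and so $H=1$ by (C3). Therefore, $F=\pi f$ for a morphism $f\colon S\to\tilde Q$.

In particular, $S$ has no oriented cycles. We order the vertices of both $S$ and $\tilde Q$ by writing $x\le y$ if there is a path from $x$ to $y$.
\medskip

\noindent{\it Step 3: if $x\le y$ in $S$, then every path from $fx$ to $fy$ lifts to a path from $x$ to $y$.} (This is close to the description of contours in Schurian strongly simply connected algebras by Assem and Liu \cite{al}.) We use induction on the size of the convex subquiver $C$ with the vertices $\{t\mid fx\le t\le fy\}$. The case $x=y$ is trivial.

Let $x<y$. Call an arrow of $C$ starting at $fx$ {\it good} if it is the image of the first arrow of a path from $x$ to $y$. Good arrows exist. By induction, every path from $fx$ to $fy$ that starts with a good arrow has the required lift.

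Suppose that a good arrow $\alpha$ is linked in $C$ to $\beta$ by paths $u$ and $v$. Continue $u$ to a path that ends at $fy$, and lift this path. By (C2), the part lying over $u$ can be replaced with a path lying over $v$. Hence $\beta$ is good. Since $C\setminus fx$ is connected, all arrows of $C$ starting at $fx$ are good by \eqref{sep}.
\medskip

\noindent{\it Step 4: $fx\le fy$ implies $x\le y$.} If $fx\le fy$, then $y<x$ is impossible. So it suffices to exclude {\it bad pairs}, that is, pairs of incomparable vertices whose images are comparable or equal. Suppose that they exist, and take a bad pair at minimal distance $m\ge2$ in the comparability graph of $S$. Let $z_0,z_1,\dots,z_m$ be a geodesic joining this pair.

The vertices $z_0$ and $z_2$ are incomparable. Hence $z_1$ is smaller than both or greater than both. By duality, we suppose that it is smaller. We replace $z_1$ with a maximal common lower bound of $z_0$ and $z_2$, and put $c=fz_1$. By the minimality of $m$, the vertex $c$ is incomparable with $fz_j$ for all $j\ge3$.

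Let $C$ be the convex subquiver of all $t$ such that $fz_i\le t\le fz_j$ for some $i,j$. It is finite and connected, and $c$ is a source of $C$. Every $t>c$ in $C$ satisfies $t\le fz_0$ or $t\le fz_2$. Call an arrow $c\to t$ of $C$ {\it left} in the first case and {\it right} in the second. Both kinds occur.

No arrow is both left and right. Otherwise, by Step 3 and (C1), it lifts to an arrow $z_1\to z'$ with $z'\le z_0$ and $z'\le z_2$, contrary to the choice of $z_1$. Two linked arrows are of the same kind, since the common end of the linking paths precedes $fz_0$ or $fz_2$. By \eqref{sep}, the vertices $fz_0$ and $fz_2$ lie in distinct components of $C\setminus c$.

On the other hand, any two consecutive terms of
$$
fz_0,\ fz_m,\ fz_{m-1},\ \dots,\ fz_2
$$
are comparable or equal. The paths joining them lie in $C$ and avoid its source $c$. This is a contradiction.
\medskip

\noindent{\it Step 5: the bijection.} By (C1) and Steps 3 and 4, $f$ is an isomorphism onto a convex subquiver. An isomorphism of charts $(C,\pi)\to(C',\pi)$ agrees with some $g\in G$ at one vertex, and hence everywhere. If $C=C'$, then $g$ preserves a finite set of vertices. Since $G$ acts freely, $g$ has finite order, and so $g=1$.
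\end{proof}

For a chart $S$, let $I_S\subset kS$ be spanned by the paths $v$ with $[Fv]=0$ and the differences $v-w$ given by contours. It is an ideal, and $kS/I_S$ is the algebra in (C). Let $J$ be the ideal generated by the arrows, and put
$$
r_{ij}=\dim e_j\bigl(I_S/(JI_S+I_SJ)\bigr)e_i .
$$
The Tits form of $kS/I_S$ is
\begin{equation}\label{tits}
q_S(x)=\sum_{i\in S_0}x_i^2-\sum_{i\to j}x_ix_j+\sum_{i,j}r_{ij}x_ix_j ,
\end{equation}
where $S_0$ is the set of vertices.

The support of a finite dimensional indecomposable $k\tilde P$-module has a finite connected convex hull, to which (D) applies. So (B), (C), (D), and Lemmas \ref{l1} and \ref{l2} give
\begin{equation}\label{sum}
Z_A=\sum_{S}\ \sum_{\substack{x\in\{1,\dots,6\}^{S_0}\\ q_S(x)=1}}\ \prod_{i\in S_0}t_{Fi}^{x_i},
\end{equation}
where $S$ runs over the isomorphism classes of charts.

For instance, the charts of $k[T]/(T^3)$ are the linearly oriented quivers of all lengths. Only those with at most three vertices contribute to \eqref{sum}, which gives $Z_A=t_1+t_1^2+t_1^3$.

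\section{Counting the modules of a given dimension} \label{s3}

We suppose that $A$ is given by its multiplication table in a basis that consists of $e_1,\dots,e_n$ and of elements of the spaces $e_b(\rad A)e_a$. An operation in $k$ counts as one step. Such operations are used only for linear algebra, and so our bounds also hold for bit complexity if the table has entries in $\mathbb Q$ or in a finite field.

A {\it subtraction-free circuit} is a sequence of additions and multiplications that starts from variables and nonnegative rational constants.

\begin{theorem}\label{t1}
There is a deterministic algorithm that, for each representation-finite algebra $A$ of dimension $d$, constructs a subtraction-free circuit for $Z_A$ in time polynomial in $d$. Moreover, the following can be computed in polynomial time:
\begin{itemize}
\item[\rm(a)] the number of indecomposable $A$-modules of each dimension, and hence their total number and their maximal dimension;
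\item[\rm(b)] the maximum of a given integral linear form on the dimension vectors of the indecomposable $A$-modules.
\end{itemize}
\end{theorem}

We will divide the charts that contribute to \eqref{sum} into polynomially many classes and sum over each class separately.

A vertex $i$ of a chart is {\it special} if its degree is not $2$ or if $r_{ij}+r_{ji}\ne0$ for some $j$. The {\it complexity} of a chart is the sum of $1+\deg i$ over its special vertices. We need one more known result.
\begin{itemize}
\item[(E)] There is an absolute constant $\kappa$ such that every chart contributing to \eqref{sum} has complexity at most $\kappa$.
\end{itemize}
Indeed, $kS/I_S$ is then a sincere representation-directed algebra. It has no multiple arrows, and so its complexity is bounded if it has at most $13$ vertices. The larger algebras belong, up to duality, to Bongartz's $24$ families \cite{treu}, \cite[Sect.~6.3]{rin}. Each family is given by a fixed diagram with a fixed number of relations; only the lengths and the orientations of its lines vary. Hence the complexity is bounded in each family.

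A path in $Q$ is {\it plain} if its value is nonzero and no other path has the same value. There are at most $d$ plain paths, including those of length $0$.

\begin{lemma}\label{l3}
If a path $v$ in a chart contains at most one special vertex, then $Fv$ is plain. Every chart has a special vertex.
\end{lemma}

\begin{proof}
The ideal $I_S$ is generated by elements of the spaces $e_jI_Se_i$ with $r_{ij}\ne0$. So every path that occurs in an element of $I_S$ contains two special vertices. If $[Fv]=0$, then $v\in I_S$. If another path has the same nonzero value as $Fv$, then $v-w\in I_S$ for some $w\ne v$ by (C2). This proves the first statement.

If there are no special vertices, then $v=w$ in every contour. By (C3), the chart is a tree. It has a vertex of degree at most $1$, a contradiction.
\end{proof}

A nonspecial vertex is a {\it turn} if it is a source or a sink. Cutting a chart at its special vertices and turns, we divide it into paths of positive length, called {\it segments}. The {\it core} $K$ of the chart consists of the special vertices and of the segments with a special end.

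The other segments join turns to turns. They form disjoint lines, called {\it chains}. A chain meets $K$ exactly in its two end vertices, which are distinct turns. By Lemma \ref{l3}, all its segments have plain images.

A {\it letter} is a plain path of positive length, traversed either forwards or backwards. We write $p\to p'$ for letters $p,p'$ if $p'$ starts where $p$ ends, they are traversed in opposite senses, and the last arrow traversed by $p$ differs from the first arrow traversed by $p'$. This defines a directed graph $\Lambda$ with at most $2d$ vertices. A {\it word} is a sequence $p_1\to\dots\to p_l$ in $\Lambda$ with $l\ge1$. A chain, read from one end to the other, gives a word.

Conversely, each word defines a line with a morphism to $Q$. This line is a chart without relations, and $(1,\dots,1)$ is a root of its Tits form. Since $A$ is representation-finite, \eqref{sum} shows that the lengths of words are bounded. Therefore,
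\begin{equation}\label{acyc}
\text{$\Lambda$ has no oriented cycles.}
\end{equation}
In particular, a chain has at most $2d^2$ arrows.

A {\it marking} of a chart consists of a numbering of its special vertices and of a reading direction for each chain. By Lemma \ref{l2}, a chart with $s$ special vertices and $m$ chains gives exactly $s!\,2^m$ nonisomorphic marked charts.

The {\it skeleton} of a marked chart consists of its core $K$, the morphism $F|_K$, the numbering, and one quadruple
\begin{equation}\label{quadr}
(a,b,p,p')
\end{equation}
for each chain. Here the chain is read from $a$ to $b$, and $p,p'$ are its first and last letters. Each component of $K$ contains a numbered vertex. By (C1), there is at most one isomorphism between two skeleta, and its existence can be tested in polynomial time.

\begin{lemma}\label{l4}
Let $\sigma$ be the skeleton of a marked chart. The isomorphism classes of marked charts with skeleton $\sigma$ correspond bijectively to the choices of a word from $p$ to $p'$ for each quadruple \eqref{quadr}. The nonzero numbers $r_{ij}$ are the same for all these charts.
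\end{lemma}

\begin{proof}
A marked chart is determined by its skeleton and its words. Distinct choices of words give nonisomorphic marked charts since $\sigma$ has no nontrivial automorphisms. It remains to show that all choices occur.

Let $S$ have skeleton $\sigma$. Form $S'$ by replacing its chains with the lines of arbitrary words that have the same first and last letters. Then $S'$ is connected and satisfies (C1). The ends of the inserted segments are sources or sinks. So every path of $S$ or $S'$ lies in $K$ or in one segment outside $K$.

Subpaths of plain paths are plain. Hence a path of the second kind has a nonzero value, satisfies (C2), and by (C1) forms a contour only with itself. Thus all zero paths and all contours $(v,w)$ with $v\ne w$ lie in $K$, both for $S$ and for $S'$. This shows that (C2) passes from $S$ to $S'$. Condition (C3) passes too, since the two graphs are homeomorphic by a map that is the identity on $K$. So $S'$ is a chart.

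We have also shown that $I_S$ and $I_{S'}$ are the same subspace of $kK$. It is annihilated on both sides by the arrows outside $K$. Hence the numbers $r_{ij}$ and the special vertices are unchanged, and $S'$ has skeleton $\sigma$.
\end{proof}

\begin{lemma}\label{l5}
The skeleta of all marked charts of complexity at most $\kappa$, together with their numbers $r_{ij}$, can be listed without repetitions in time polynomial in $d$.
\end{lemma}

\begin{proof}
{\it Step 1: preliminary computations.} We find the radical series of each bimodule $e_bAe_a$ and choose a generator of each term. Then \eqref{comp} gives the multiplication table of $P$.

Let $N(\mu)$ be the number of paths with a nonzero value $\mu$. It equals $1$ if $\mu$ is an identity. Otherwise, $N(\mu)=\sum N(\nu)$, where the sum is over all factorizations $\mu=\alpha\nu$ in which $\alpha$ is an arrow. These numbers have $O(d\log d)$ digits and are found in polynomial time. The plain paths correspond to the morphisms with $N(\mu)=1$, and so we obtain $\Lambda$.
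\medskip

\noindent{\it Step 2: candidates.} A skeleton under consideration has at most $\kappa$ special vertices, $\kappa$ segments, $\kappa$ turns, and $\kappa$ quadruples. So there are boundedly many possibilities for their incidences.

By Lemma \ref{l3}, the image of a segment is a plain path followed by an arrow. This leaves at most $d^2$ possibilities for each segment. There are at most $d$ possibilities for the image of each special vertex and at most $4d^2$ for each pair of letters. Hence we can write down polynomially many candidates that include all required skeleta.
\medskip

\noindent{\it Step 3: testing a candidate.} For each of its quadruples, we find one word from $p$ to $p'$ in $\Lambda$; if there is none, we reject the candidate. Inserting these words, we obtain a quiver $S$ with $O(d^2)$ vertices and a morphism to $Q$. By Lemma \ref{l4}, the candidate is a skeleton if and only if this particular $S$ is a marked chart with this skeleton.

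We reject $S$ if it is disconnected, has an oriented cycle, or violates (C1). Its first Betti number $h$ is bounded in terms of $\kappa$. Subtracting one fixed path from all paths parallel to it gives distinct cycles modulo $2$. So there are at most $2^h$ paths between any two vertices, and we can list all paths of $S$.

By (C1), distinct parallel paths have distinct images. Therefore, (C2) holds if and only if, for each path $v$ with $\mu=[Fv]\ne0$, exactly $N(\mu)$ paths parallel to $v$ have the value $\mu$. Condition (C3) is checked, and the numbers $r_{ij}$ are computed, by linear algebra. This determines the special vertices, the complexity, and the skeleton of $S$. Finally, we delete repetitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We record the value of the Tits form by a new variable $z$. Define the $6\times6$ matrices
$$
E=\bigl[z^{-\xi\eta}\bigr]_{\xi,\eta=1}^6,\qquad
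D_a=\mathop{\rm diag}\bigl(z^{\xi^2}t_a^{\xi}\bigr)_{\xi=1}^6\quad(1\le a\le n).
$$
For a walk $w$ in $Q$ of length $l\ge1$ with the inner vertices $a_1,\dots,a_{l-1}$, put
$$
M(w)=E\,D_{a_1}E\cdots D_{a_{l-1}}E .
$$
Its $(\xi,\eta)$ entry sums over all labelings of the inner vertices by $1,\dots,6$, the two ends being labeled by $\xi$ and $\eta$. The exponent of $z$ in each term is the contribution of the arrows and the inner vertices of the walk to \eqref{tits}.

For letters $p,p'$, let $W(p,p')$ be the sum of $M(w)$ over the walks $w$ of all words from $p$ to $p'$. If $p$ ends at the vertex $a$, then
\begin{equation}\label{rec}
W(p,p')=\delta_{pp'}M(p)+\sum_{p\to p''}M(p)\,D_a\,W(p'',p').
\end{equation}
By \eqref{acyc}, this recurrence computes all $W(p,p')$ with polynomially many additions and multiplications.

Let $\sigma$ be a skeleton from Lemma \ref{l5}, with $s(\sigma)$ special vertices and $m(\sigma)$ quadruples. Let $V$ be the set of special vertices and turns that lie in its core; then $|V|\le2\kappa$. Put
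\begin{multline*}
\Phi_\sigma=\sum_{x\in\{1,\dots,6\}^V}
z^{\sum r_{ij}x_ix_j}\prod_{i\in V}z^{x_i^2}t_{Fi}^{x_i}\\
\times\prod_{v\colon i\to j}M(Fv)_{x_ix_j}
\prod_{(a,b,p,p')}W(p,p')_{x_ax_b},
\end{multline*}
where $v$ runs over the segments of the core and $(a,b,p,p')$ over the quadruples. This sum has boundedly many terms. Expanding the products and using Lemma \ref{l4}, we get
$$
\Phi_\sigma=\sum_S\ \sum_{x\in\{1,\dots,6\}^{S_0}}z^{q_S(x)}\prod_{i\in S_0}t_{Fi}^{x_i},
$$
where $S$ runs over the marked charts with skeleton $\sigma$. By \eqref{sum} and (E),
\begin{equation}\label{fin}
Z_A=\text{the coefficient of $z^1$ in }\
\sum_\sigma\frac{\Phi_\sigma}{s(\sigma)!\,2^{m(\sigma)}} .
\end{equation}

All exponents of $z$ that occur in this computation have absolute value $O(d^2)$. We represent each intermediate Laurent polynomial in $z$ by the list of its coefficients. Each operation is then replaced with $O(d^4)$ additions and multiplications of polynomials in $t_1,\dots,t_n$. This turns \eqref{rec} and \eqref{fin} into the required circuit.

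To prove (a), evaluate the circuit at $t_1=\dots=t_n=t$. All intermediate polynomials have degree $O(d^2)$. By \eqref{acyc}, there are at most $2^{2d}$ words, and each chart involved has $6^{O(d^2)}$ labelings. Hence all coefficients have $O(d^2)$ digits, and their denominators divide $\kappa!\,2^\kappa$. The evaluation takes polynomial time, and the coefficient of $t^l$ is the number of indecomposable modules of dimension $l$.

To prove (b), replace addition with taking the maximum and multiplication with addition. Replace each $t_a$ with the $a$th coefficient of the linear form, each positive constant with $0$, and the constant $0$ with $-\infty$. Since no monomials cancel in a subtraction-free circuit, the result is the required maximum.
\end{proof}

\section{Modules of a given dimension vector} \label{s4}

We now show that a single coefficient of $Z_A$ is hard to find. We use string algebras. By Butler and Ringel \cite{br}, a string algebra with finitely many strings is representation-finite, and its indecomposable modules correspond to the strings up to inversion. Here a string is a reduced walk that traverses no zero relation in either direction. The dimension vector of its module counts the visits to each vertex.

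\begin{theorem}\label{t2}
For representation-finite string algebras, it is NP-hard to decide whether there is an indecomposable module with dimension vector $(1,\dots,1)$, and it is \#P-hard to count such modules.
\end{theorem}

\begin{proof}
Consider a conjunction of $m$ clauses in the variables $y_1,\dots,y_l$, each clause having three literals. Deciding its satisfiability is NP-hard, and counting its satisfying assignments is \#P-hard \cite{val}. We construct in polynomial time an algebra whose indecomposable modules with dimension vector $(1,\dots,1)$ correspond bijectively to these assignments.
\medskip

\noindent{\it Step 1: reformulation.} Put $N=2l+3m$. In the positions $1,\dots,N$, write $y_1,\bar y_1,\dots,y_l,\bar y_l$ and then the literals of the clauses, in consecutive triples. Let $\mathcal E$ consist of the pairs $\{2j-1,2j\}$ with $j\le l$ and of the pairs $\{i,i'\}$ in which $i>2l$ and the position $i'\le2l$ carries the negation of the literal in position $i$. Each position belongs to at least one pair.

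Taking the set of positions with true literals, we identify the satisfying assignments with the sets $T\subset\{1,\dots,N\}$ such that
\begin{equation}\label{T}
\text{$T$ meets each clause triple, and $|T\cap e|=1$ for all $e\in\mathcal E$.}
\end{equation}

\noindent{\it Step 2: the algebra.} Take vertices $0,\dots,N$ and arrows $\alpha_i\colon i-1\to i$. Let $e,\dots,e'$ be the pairs that contain $i$. Join $i-1$ to $i$ also by the {\it detour}
$$
i-1\stackrel{\beta_i}{\longleftarrow}u_{i,e}\longrightarrow v_{i,e}\longleftarrow\dots\longleftarrow u_{i,e'}\longrightarrow v_{i,e'}\stackrel{\gamma_i}{\longleftarrow}i ,
$$
which has one source and one sink for each of these pairs. For each $e=\{i,j\}\in\mathcal E$, glue $u_{i,e}$ to $v_{j,e}$, and glue $u_{j,e}$ to $v_{i,e}$. Writing products from right to left, we take as zero relations:
\begin{itemize}
\item all paths of length $2$ whose middle vertex is glued;
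\item the paths $\gamma_i\alpha_i$ and $\alpha_i\beta_i$ for all $i$;
\item the paths $\alpha_{i+2}\alpha_{i+1}\alpha_i$ for all clause triples $\{i,i+1,i+2\}$.
\end{itemize}
At most two arrows start, and at most two end, at each vertex. The only nonzero paths of length $2$ are $\alpha_{i+1}\alpha_i$ and $\gamma_i\beta_{i+1}$. So we obtain a string algebra of dimension $O(N^2)$, whose multiplication table can be written down in polynomial time.
\medskip

\noindent{\it Step 3: the strings.} For $T\subset\{1,\dots,N\}$, let $w_T$ be the walk from $0$ to $N$ that uses the $i$th detour if $i\in T$ and the arrow $\alpha_i$ otherwise.

A string can pass through a glued vertex only by its two incoming arrows or by its two outgoing arrows. So it stays in the same detour. It can pass through a vertex $i$ only by one of $\alpha_i,\gamma_i$ together with one of $\alpha_{i+1},\beta_{i+1}$. Hence every string is, up to inversion, a part of some $w_T$, and the algebra is representation-finite.

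A string that visits both $0$ and $N$ is a whole walk $w_T$, up to inversion. This walk is a string if and only if $T$ meets each clause triple. It visits each of $0,\dots,N$ once, and it visits each of the two glued vertices that belong to a pair $e$ exactly $|T\cap e|$ times. Therefore, the indecomposable modules with dimension vector $(1,\dots,1)$ correspond bijectively to the sets \eqref{T}.
\end{proof}

\end{document}
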